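\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ts}{\theta^\star}
\newcommand{\htn}{\hat\theta_n}

\title{A short proof of the optimal non-asymptotic bound\\ for Ruppert-Polyak averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gadat and Panloup showed that averaged stochastic gradient descent with steps
$\gamma n^{-\beta}$ has mean-squared error at most
$\Tr(\Sigma^\star)/n+Cn^{-r_\beta}$, where $r_\beta=(\beta+1/2)\wedge(2-\beta)$,
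provided the iterates converge at their natural rate in $L^4$. We give a complete
one-page proof. It uses the classical Polyak-Juditsky weights, but it does not
compare them with their limit. An upper bound on their norm is enough, and this
bound follows from a one-line induction because $n\gamma_n$ increases.
Independently, we give a short proof that the $L^4$ hypothesis holds under a
Kurdyka-\L ojasiewicz-type condition, so the result without strong convexity is
recovered in full.
\end{abstract}

\section{Introduction}

\subsection{The averaged stochastic gradient algorithm}

Consider a coercive function $f\in\mathcal C^2(\R^d,\R)$ with a single critical
point $\ts$, normalized by $f(\ts)=0$. Suppose that
$\nabla f(\theta)=\E[\Lambda(\theta,Z)]$ and that independent copies
$Z_1,Z_2,\dots$ of $Z$ are observed. From a deterministic $\theta_0$, the
Robbins-Monro algorithm \cite{RM} computes
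\begin{equation}\label{eq:sgd}
\theta_n=\theta_{n-1}-\gamma_n\Lambda(\theta_{n-1},Z_n)
=\theta_{n-1}-\gamma_n\nabla f(\theta_{n-1})+\gamma_n\Delta M_n,\qquad n\ge1 .
\end{equation}
The $\Delta M_n$ are martingale increments for the filtration
$\F_n=\sigma(\theta_0,\dots,\theta_n)$. Throughout, $\gamma_n=\gamma n^{-\beta}$
with $\gamma>0$ and $\beta\in(0,1)$. The Ruppert-Polyak estimator
\cite{Ruppert,PJ} is
\[
\htn=\frac1n\sum_{k=1}^n\theta_k .
\]

\subsection{From the central limit theorem to non-asymptotic bounds}

Write $H=D^2f(\ts)$ and let $S^\star$ be the covariance of the noise at $\ts$.
Under suitable assumptions, Polyak and Juditsky \cite{PJ} proved that
$\sqrt n(\htn-\ts)$ is asymptotically normal with covariance
\[
\Sigma^\star=H^{-1}S^\star H^{-1}.
\]
For strongly convex $f$, Bach and Moulines \cite{BM} bounded the mean-squared
error by $\Tr(\Sigma^\star)/n+O(n^{-7/6})$ when $\beta=2/3$. Gadat and Panloup
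\cite{GP} replaced convexity by a moment condition on $(\theta_n)$ and reached the
remainder $O(n^{-5/4})$ when $\beta=3/4$. Related bounds appear in \cite{GB}.
Our aim is a simpler proof of the theorem of \cite{GP}, whose statements we number
as in the 2017 arXiv version.

\subsection{Main results}

\subsubsection{Notations}

We write $|\cdot|$ for the Euclidean norm, $\|A\|$ for the operator norm of a
matrix, and $\|X\|_2=(\E|X|^2)^{1/2}$ for a random vector. The positive constants
$c$ and $C$ may change from line to line. They never depend on the time indices
$k$ and $n$.

\subsubsection{The optimal non-asymptotic inequality}

\begin{defi}[\cite{GP}]
The sequence $(\theta_n)$ is $(L^p,\sqrt{\gamma_n})$-consistent if
$\E|\theta_n-\ts|^p\le C\gamma_n^{p/2}$ for all $n\ge1$.
\end{defi}

\noindent\textbf{Assumption $(\mathbf{H_S})$ - Covariance of the noise.}
\textit{There is a Lipschitz matrix-valued map $S$ such that
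$\E[\Delta M_{n+1}\Delta M_{n+1}^T\mid\F_n]=S(\theta_n)$ a.s.\ for all $n$. We set
$S^\star=S(\ts)$.}

\medskip
\noindent\textbf{Assumption $(\mathbf{H_L})$ - Linearization of the gradient.}
\textit{There is $L\ge0$ such that $|\nabla f(x)-H(x-\ts)|\le L|x-\ts|^2$ for all
$x\in\R^d$.}

\begin{thm}[Theorem 2 of \cite{GP}]\label{thm:main}
Let $\beta\in(1/2,1)$ and let $H$ be positive definite. Assume $(\mathbf{H_S})$
and $(\mathbf{H_L})$, and assume that $(\theta_n)$ is
$(L^4,\sqrt{\gamma_n})$-consistent. Then
\[
\forall n\ge1\qquad
\E|\htn-\ts|^2\le\frac{\Tr(\Sigma^\star)}{n}+Cn^{-r_\beta},
\qquad r_\beta=\Big(\beta+\frac12\Big)\wedge(2-\beta).
\]
The exponent $r_\beta$ exceeds $1$, and its largest value is $r_{3/4}=5/4$.
\end{thm}

Two remarks on the hypotheses are in order.

\smallskip
$\bullet$ As in \cite{GP}, no convexity is assumed and $\gamma>0$ is arbitrary.

\smallskip
$\bullet$ The proof in \cite{GP} uses that $D^2f$ is Lipschitz (Step 1 of the proof
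of Proposition 2.4 there), although the statement does not list this condition.
By Taylor's formula, it implies $(\mathbf{H_L})$. Such a condition cannot be
omitted: Appendix \ref{app:example} shows that the bound can fail when $f$ is only
$\mathcal C^2$.

\subsubsection{Consistency without strong convexity}

The second result of \cite{GP} gives conditions under which the consistency
hypothesis holds.

\medskip
\noindent\textbf{Assumption $(\mathbf{H_\phi})$ - Weak drift.}
\textit{$D^2f$ is bounded and $H$ is positive definite. The function
$\phi\in\mathcal C^1(\R_+,\R_+)$ is non-decreasing, and concave on some half-line
$[x_0,\infty)$. For some $m,M>0$,}
\[
\forall x\ne\ts\qquad
m\le\Big(\frac1{f(x)}+\phi'(f(x))\Big)|\nabla f(x)|^2\le M .
\]

\noindent\textbf{Assumption $(\mathbf{H_{KL}^r})$ - Kurdyka-\L ojasiewicz
inequality at infinity.}
\textit{$D^2f$ is bounded, $H$ is positive definite, $r\in[0,1/2]$,
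and}\footnote{The last condition is printed as ``$\limsup>0$'' in \cite{GP}.
Finiteness is what is needed there to deduce $(\mathbf{H_\phi})$.}
\[
0<\liminf_{|x|\to\infty}f(x)^{-r}|\nabla f(x)|
\le\limsup_{|x|\to\infty}f(x)^{-r}|\nabla f(x)|<\infty .
\]

\noindent\textbf{Assumption $(\mathbf{H^\phi_{\Sigma_p}})$ - Moments of the noise.}
\textit{For each $u\ge0$ there is a finite constant $\rho_p(u)$ such that}
\[
\forall n\ge0\qquad
\E\big[|\Delta M_{n+1}|^{2p+2}e^{\phi(u|\Delta M_{n+1}|^2)}\bigm|\F_n\big]
\le\rho_p(u)\quad\text{a.s.}
\]

\begin{thm}[Theorem 3 of \cite{GP}]\label{thm:cons}
Let $p\ge1$ and assume $(\mathbf{H^\phi_{\Sigma_p}})$.
\begin{itemize}
\item[$i)$] Under $(\mathbf{H_\phi})$, we have
$\E[f(\theta_n)^pe^{\phi(f(\theta_n))}]\le C\gamma_n^p$ for all $n\ge1$.
\item[$ii)$] If in addition
$\liminf_{|x|\to\infty}|x|^{-2p}f(x)^pe^{\phi(f(x))}>0$, then $(\theta_n)$ is
$(L^{2p},\sqrt{\gamma_n})$-consistent.
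\item[$iii)$] If $(\mathbf{H_{KL}^r})$ holds and $\phi(t)=(1+t)^{1-2r}$, then
$(\theta_n)$ is $(L^{2p},\sqrt{\gamma_n})$-consistent.
\end{itemize}
\end{thm}

In $iii)$, \cite{GP} takes $\phi(t)=(1+t^2)^{(1-2r)/2}$. The two functions differ
by at most $1$, so they give the same noise assumption. The two theorems together
yield the result behind the applications of \cite{GP}.

\begin{cor}
Let $\beta\in(1/2,1)$ and let $D^2f$ be Lipschitz. Assume $(\mathbf{H_S})$,
$(\mathbf{H_{KL}^r})$, and $(\mathbf{H^\phi_{\Sigma_2}})$ with
$\phi(t)=(1+t)^{1-2r}$. Then
$\E|\htn-\ts|^2\le\Tr(\Sigma^\star)/n+Cn^{-r_\beta}$ for all $n\ge1$.
\end{cor}

\subsection{Comments on the proofs and link with earlier work}

\paragraph{The spectral method.}
Gadat and Panloup study the pair $(\theta_n,\htn)$ in a time-dependent eigenbasis.
They control the motion of this basis and derive coupled recursions for a variance
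and a cross-covariance. The variance recursion is solved twice, first roughly and
then sharply.

\paragraph{The method of weights.}
The closest argument to ours starts from the representation of $n(\htn-\ts)$ as a
weighted sum of noise terms. This representation, which is Step 1 of
Section \ref{sec:main}, is due to Polyak and Juditsky \cite{PJ}. A recursion for
such weights is also used in \cite{KS}. With
$\Pi_{k,j}=\prod_{i=k+1}^j(I_d-\gamma_iH)$, the normalized weights are
$W_k=\gamma_kH\sum_{j=k}^n\Pi_{k,j}$. The established way to extract the sharp
constant is to show that $W_k$ is close to $I_d$ on average. One writes
\[
W_k-I_d=\sum_{j=k}^n(\gamma_k-\gamma_{j+1})H\,\Pi_{k,j}-\Pi_{k,n+1},
\]
bounds the products by exponentials, and estimates the sums arising from each of
the two terms. Quantitative comparisons with the limit show that the covariance of
the linearized normalized average is $\Sigma^\star+O(n^{\beta-1})$; see
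\cite{Wu,Sheshukova,Butyrin}. Estimates of this kind can also be used to prove
Theorem \ref{thm:main}.

\paragraph{A one-sided bound is enough.}
The weights with $k$ close to $n$ are far from $I_d$, but only because they are
\emph{small}, and small weights cannot spoil an upper bound on the risk. All we
need is $\|W_k\|\le1+Ck^{\beta-1}$. Lemma \ref{lem:weights} obtains this by
comparison with harmonic steps $b/k$, for which the recursion defining the weights
has the exact solution $k/(b-1)$. We have not found this argument in the
literature. With it, the proof needs no estimate of products or exponential sums,
no cross-covariance, and no lemma on recursive sequences.

\paragraph{The Lyapunov function.}
For Theorem \ref{thm:cons} we keep the function $f^pe^{\phi(f)}$ introduced in
\cite{GP}, with $f^p$ replaced by $(f+\gamma_n)^p$. After a harmless change of
$\phi$, its logarithm is concave in $f$. A tangent-line inequality then replaces
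the bounds on its Hessian at intermediate points used in \cite{GP}.

\subsection{Organization of the paper}

Section \ref{sec:main} contains the entire proof of Theorem \ref{thm:main} and
uses nothing from the rest of the paper. Section \ref{sec:cons} proves
Theorem \ref{thm:cons}, with the help of a classical lemma proved in
Appendix \ref{app:chung}. Appendix \ref{app:example} gives the counter-example.
From now on we translate the variables so that $\ts=0$.

\section{The non-asymptotic bound (Theorem \ref{thm:main})}\label{sec:main}

Since $\gamma_k\to0$ and $k\gamma_k\to\infty$, we can fix $n_0$ such that
$2\le\mu k\gamma_k\le k$ for every $k\ge n_0$ and every eigenvalue $\mu$ of $H$.
The finitely many $n\le n_0$ are covered by enlarging $C$, so let $n>n_0$. Define
deterministic matrices, backwards in time, by
\[
P_n=I_d,\qquad P_{k-1}=I_d+P_k(I_d-\gamma_kH)\quad(n_0<k\le n),
\]
and set $W_k=\gamma_kP_kH$. All of them are polynomials in $H$.

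\begin{lemma}\label{lem:weights}
For $n_0\le k\le n$, we have $\|W_k\|\le1+Ck^{\beta-1}$.
\end{lemma}

\begin{proof}
On an eigenvector of $H$ with eigenvalue $\mu$, the matrix $P_k$ acts as a scalar
$p_k$. The numbers $b_k=\mu k\gamma_k\in[2,k]$ increase with $k$, and
$p_{k-1}=1+(1-b_k/k)p_k$. We claim that $0\le p_k\le k/(b_k-1)$. This holds for
$p_n=1$, and it passes from $k$ to $k-1$ because
\[
0\le p_{k-1}\le1+\frac{k-b_k}{b_k-1}=\frac{k-1}{b_k-1}\le\frac{k-1}{b_{k-1}-1}.
\]
The corresponding eigenvalue $b_kp_k/k$ of the symmetric matrix $W_k$ therefore
lies between $0$ and $b_k/(b_k-1)\le1+2/b_k=1+2k^{\beta-1}/(\mu\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: Decomposition of the average.}
With $R_k=\nabla f(\theta_k)-H\theta_k$, Equation \eqref{eq:sgd} reads
$\theta_k=(I_d-\gamma_kH)\theta_{k-1}+\gamma_k(\Delta M_k-R_{k-1})$. Multiplying by
$P_k$ gives
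\[
\theta_{k-1}+P_k\theta_k-P_{k-1}\theta_{k-1}=W_kH^{-1}(\Delta M_k-R_{k-1}).
\]
We sum over $n_0<k\le n$ and use $P_n=I_d$. This yields $n\htn=A_n+B_n$, where
\[
A_n=\sum_{k=n_0+1}^nW_kH^{-1}\Delta M_k,\qquad
B_n=\sum_{k=1}^{n_0-1}\theta_k+P_{n_0}\theta_{n_0}
-\sum_{k=n_0+1}^nW_kH^{-1}R_{k-1}.
\]

\noindent\textbf{Step 2: Size of the two terms.}
By $(\mathbf{H_S})$ and consistency,
\[
\E|H^{-1}\Delta M_k|^2=\E\Tr\big(H^{-1}S(\theta_{k-1})H^{-1}\big)
\le\Tr(\Sigma^\star)+C\,\E|\theta_{k-1}|\le\Tr(\Sigma^\star)+Ck^{-\beta/2}.
\]
The terms of $A_n$ are orthogonal in $L^2$, so Lemma \ref{lem:weights} gives
\begin{equation}\label{eq:A}
\|A_n\|_2^2\le\sum_{k=1}^n(1+Ck^{\beta-1})^2\big(\Tr(\Sigma^\star)+Ck^{-\beta/2}\big)
\le n\Tr(\Sigma^\star)+Cn^\beta+Cn^{1-\beta/2}.
\end{equation}
By the same lemma, the matrices $W_k$ and
$P_{n_0}=\gamma_{n_0}^{-1}W_{n_0}H^{-1}$ are bounded uniformly in $k$ and $n$. By
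$(\mathbf{H_L})$ and consistency,
$\|R_k\|_2\le L(\E|\theta_k|^4)^{1/2}\le Ck^{-\beta}$. The triangle inequality now
gives
\begin{equation}\label{eq:B}
\|B_n\|_2\le C+C\sum_{k=1}^nk^{-\beta}\le Cn^{1-\beta}.
\end{equation}

\noindent\textbf{Step 3: Conclusion.}
Both $\|A_n\|_2$ and $\|B_n\|_2$ are at most $C\sqrt n$, since $1/2<\beta<1$. Hence
\[
n^2\,\E|\htn|^2\le\|A_n\|_2^2+C\sqrt n\,\|B_n\|_2
\le n\Tr(\Sigma^\star)+C\big(n^\beta+n^{1-\beta/2}+n^{3/2-\beta}\big).
\]
As $1-\beta/2\le3/2-\beta$, division by $n^2$ proves the theorem.
\end{proof}

\begin{rem}
Suppose that $|\nabla f(x)-Hx|\le L|x|^3$ and that $(\theta_n)$ is
$(L^6,\sqrt{\gamma_n})$-consistent. Then \eqref{eq:B} improves to
$\|B_n\|_2\le C\sum_{k\le n}k^{-3\beta/2}\le Cn^{(1-\beta)/2}$, and Step 3 gives the
exponent $(1+\beta/2)\wedge(2-\beta)$. At $\beta=2/3$, this is the remainder
$n^{-4/3}$ noted in \cite{GP} for nearly quadratic $f$.
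\end{rem}

\section{$(L^{2p},\sqrt{\gamma_n})$-consistency (Theorem \ref{thm:cons})}
\label{sec:cons}

Assume $(\mathbf{H_\phi})$ and $(\mathbf{H^\phi_{\Sigma_p}})$. We first make $\phi$
concave on all of $\R_+$. The function $h(t)=\sup_{v\ge t}\phi'(v)$ is continuous,
bounded and non-increasing, and it equals $\phi'$ on $[x_0,\infty)$. Thus
$\phi'(t)\le h(t)\le\phi'(t)+C/t$, and $\int_0^th-\phi(t)$ is bounded. Replacing
$\phi(t)$ by $\int_0^th$ changes only the constants in the assumptions and in the
conclusion of $i)$. So we may suppose that $\phi$ is concave with $\phi(0)=0$. In
particular, $\phi$ is subadditive and $0\le\phi'\le\phi'(0)$.

For $\eta>0$ and $u\ge0$, define
\[
V_\eta(x)=(f(x)+\eta)^pe^{\phi(f(x))},\qquad
T_u(\xi)=(1+|\xi|^2)^pe^{\phi(u|\xi|^2)}\ge1 .
\]
Distinguishing $|\Delta M_n|\le1$ from $|\Delta M_n|>1$, we get
\begin{equation}\label{eq:noise}
\E\big[(1+|\Delta M_n|^2)\,T_u(\Delta M_n)\bigm|\F_{n-1}\big]
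\le K(u):=2^{p+1}\big(e^{\phi(u)}+\rho_p(u)\big).
\end{equation}

\begin{lemma}\label{lem:drift}
There are $\eta_0,C>0$ with the following property. For all $\eta\in(0,\eta_0]$,
all $x\in\R^d$, and every centered random vector $\xi$ with
$\E[(1+|\xi|^2)T_1(\xi)]\le K(1)$,
\[
\E\,V_\eta\big(x-\eta\nabla f(x)+\eta\xi\big)
\le\Big(1-\frac{m\eta}4\Big)V_\eta(x)+C\eta^{p+1}.
\]
\end{lemma}

\begin{proof}
Put $t=f(x)$, $g=\nabla f(x)$, $y=x-\eta g+\eta\xi$ and $Q=V_\eta(y)/V_\eta(x)$.
Let $\ell=\sup\|D^2f\|$ and take $\eta\le1\wedge(2\ell)^{-1}$. The constants below
do not depend on $x$, $\eta$ or $\xi$.

\smallskip
\noindent\textbf{Step 1: Two bounds on $Q$.}
Taylor's formula and the inequalities $|g-\xi|^2\le2|g|^2+2|\xi|^2$ and
$2\langle g,\xi\rangle\le|g|^2+|\xi|^2$ give
\[
f(y)-t\le D:=-\frac\eta2|g|^2+\eta\langle g,\xi\rangle+\ell\eta^2|\xi|^2
\le\eta|\xi|^2 .
\]
Since $\phi$ is non-decreasing and subadditive, $Q\le T_1(\xi)$. Next, the function
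$v\mapsto p\log(v+\eta)+\phi(v)$ is concave, with slope $s=p/(t+\eta)+\phi'(t)>0$
at $t$. It lies below its tangent, so $Q\le e^{sD}$. We also record that
$(\mathbf{H_\phi})$ implies
\begin{equation}\label{eq:slope}
m\Big(1-\frac{\eta}{t+\eta}\Big)=\frac{mt}{t+\eta}\le s|g|^2\le pM .
\end{equation}

\noindent\textbf{Step 2: Linearization.}
Let $z=s\eta^2|\xi|^2$. By \eqref{eq:slope}, $|sD|\le C(\eta+\sqrt z+z)$. If
$z\le1$, then $sD$ is bounded and $Q\le e^{sD}\le1+sD+C(\eta^2+z)$. If $z>1$, then
$Q\le zT_1(\xi)$ and $sD+Cz\ge0$. In both cases,
\[
Q\le1+sD+C(\eta^2+z)\,T_1(\xi).
\]

\noindent\textbf{Step 3: Expectation.}
We use $\E\xi=0$, the moment bound on $\xi$, \eqref{eq:slope} and
$\phi'\le\phi'(0)$. For some constant $C_1>0$,
\[
\E Q\le1-\frac\eta2s|g|^2+C\eta^2(1+s)
\le1-\frac{m\eta}2+C_1\eta^2+\frac{C_1\eta^2}{t+\eta}.
\]
Choose $\eta_0\le m/(8C_1)$, so that $C_1\eta^2\le m\eta/8$. If
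$t+\eta\ge8C_1\eta/m$, the last term is also at most $m\eta/8$. Otherwise
$V_\eta(x)\le C\eta^p$, while the last term is at most $C_1\eta$. Multiplying by
$V_\eta(x)$ proves the lemma in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
$i)$ Let $u_n=\E V_{\gamma_n}(\theta_n)$. We first check that $u_n$ is finite. As
$\nabla f$ is Lipschitz, \eqref{eq:sgd} gives
$f(\theta_n)\le\frac\ell2|\theta_n|^2\le a_n(1+\sum_{k\le n}|\Delta M_k|^2)$ for
some deterministic $a_n$. By subadditivity, $V_{\gamma_n}(\theta_n)$ is at most a
deterministic multiple of $\prod_{k\le n}T_{a_n}(\Delta M_k)$. This product is
integrable, by \eqref{eq:noise} and successive conditioning.

Now apply Lemma \ref{lem:drift} conditionally on $\F_{n-1}$, with $\eta=\gamma_n$.
Since $V_{\gamma_n}\le V_{\gamma_{n-1}}$, we obtain for large $n$
\[
u_n\le\Big(1-\frac{m\gamma_n}4\Big)u_{n-1}+C\gamma_n^{p+1}.
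\]
Lemma \ref{lem:chung} yields $u_n\le C\gamma_n^p$, which implies $i)$.

\smallskip
$ii)$ The function $|x|^{-2p}f(x)^pe^{\phi(f(x))}$ is continuous and positive on
$\R^d\setminus\{0\}$. It stays away from zero near the origin because $H$ is
positive definite, and near infinity by assumption. It therefore has a positive
infimum, and $ii)$ follows from $i)$.

\smallskip
$iii)$ Take $\phi(t)=(1+t)^{1-2r}$. As $t\to\infty$, the quantity $1/t+\phi'(t)$ is
of exact order $t^{-2r}$. Near the origin, $f(x)$ and $|\nabla f(x)|^2$ are both of
exact order $|x|^2$. By continuity, $(\mathbf{H_{KL}^r})$ thus implies
$(\mathbf{H_\phi})$.

For the growth condition of $ii)$, we use the penalization from Ekeland's principle
\cite{Ekeland}. Let $G=f^{1-r}$, and choose $\kappa,R>0$ such that
$|\nabla G(y)|>\kappa$ for $|y|>R$. Given $x$, let $y$ minimize
$G(\cdot)+\kappa|\cdot-x|$. Then $G(y')\ge G(y)-\kappa|y'-y|$ for all $y'$, which
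forces $|y|\le R$. Hence
\[
G(x)\ge G(y)+\kappa|y-x|\ge\kappa(|x|-R),
\]
so $f(x)\ge c|x|^{1/(1-r)}$ for large $|x|$. If $r=1/2$, this is the required
growth. If $r<1/2$, then $e^{\phi(f(x))}$ grows faster than any power of $|x|$.
In both cases $ii)$ applies.
\end{proof}

\appendix

\section{A technical lemma for Theorem \ref{thm:cons}}\label{app:chung}

The following is a form of Chung's lemma \cite{Chung}.

\begin{lemma}\label{lem:chung}
Let $c,q>0$ and $b\in\R$. If a real sequence satisfies
$u_n\le(1-c\gamma_n)u_{n-1}+b\gamma_n^{1+q}$ for all large $n$, then
$\limsup_n u_n\gamma_n^{-q}\le b/c$.
\end{lemma}

\begin{proof}
Fix $K>b/c$ and put $v_n=u_n-K\gamma_n^q$. Since $\beta<1$, we have
$\gamma_{n-1}^q=\gamma_n^q(1+o(\gamma_n))$. For large $n$ it follows that
\[
v_n\le(1-c\gamma_n)v_{n-1}+\gamma_n^{1+q}\big(b-cK+o(1)\big)
\le(1-c\gamma_n)v_{n-1}.
\]
Hence $v_n\le C\exp(-c\sum_{k\le n}\gamma_k)=o(\gamma_n^q)$. Now let $K$ decrease
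to $b/c$.
\end{proof}

\section{A counter-example without Assumption $(\mathbf{H_L})$}\label{app:example}

Fix $\beta\in(1/2,1)$ and choose $a\in(0,1)$ with $\beta(1+a)<1$. In dimension one,
define $f$ by $f(0)=0$ and
\[
f'(x)=x+w(x),\qquad w(x)=\tfrac12\Big[(1+|x|^{1+a})^{1/(1+a)}-1\Big].
\]
The function $w$ is $\mathcal C^1$ with $|w'|\le1/2$. It increases with $|x|$, and
$w(x)\ge c|x|^{1+a}$ on $[-1,1]$. Let the $\Delta M_n$ be independent uniform signs.
Then $1/2\le f''\le3/2$ and $(\mathbf{H_S})$ holds. Theorem \ref{thm:cons} with
$\phi=0$ and $p=2$ gives $\E\theta_n^4\le C\gamma_n^2$. So every hypothesis of
Theorem \ref{thm:main} other than $(\mathbf{H_L})$ is satisfied.

For large $n$, we have $\E\theta_n^2\ge(1-3\gamma_n)\E\theta_{n-1}^2+\gamma_n^2$.
Lemma \ref{lem:chung}, applied to $-\E\theta_n^2$, shows that
$\E\theta_n^2\ge\gamma_n/4$ eventually. The Paley-Zygmund inequality then gives
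$\mathbb P(\theta_n^2\ge\gamma_n/8)\ge c$. Hence $\E w(\theta_n)\ge c\gamma_n^q$
with $q=(1+a)/2$, and for large $n$
\[
\E\theta_n=(1-\gamma_n)\E\theta_{n-1}-\gamma_n\E w(\theta_{n-1})
\le(1-\gamma_n)\E\theta_{n-1}-c\gamma_n^{1+q}.
\]
By Lemma \ref{lem:chung} again, $\E\theta_n\le-c\gamma_n^q$ eventually. Since
$\gamma_n$ decreases and $n\gamma_n^q\to\infty$, a bound of the same form holds for
$\E\htn$. Therefore
\[
n\,\E\htn^2\ge n(\E\htn)^2\ge c\,n^{1-\beta(1+a)}\longrightarrow+\infty,
\]
and the conclusion of Theorem \ref{thm:main} fails.

\end{document}
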